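\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newtheorem{ax}{Axiom}
\newtheorem*{axA}{Axiom 1A}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{res}{Result}
\newtheorem{lem}{Lemma}
\newtheorem*{lemA}{Lemma A1}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent{\bf Proof} }
\newcommand{\pfof}[1]{\medskip\noindent{\bf Proof of #1} }
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Ls}{Ls}

\title{Lexicographic utility without attributes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We derive lexicographic utility from the preference alone. The alternatives form a locally compact separable metric space, with no attributes and no mixtures. We weaken continuity to two conditions on the set of alternatives ranked between two given ones, called `compromise' and `tracking', and obtain three results. (i) The two conditions imply that the preference is lexicographic in a countable list of continuous criteria. (ii) On a connected space, four conditions of this kind are necessary and sufficient for the preference to be the lexicographic order of $\R^k_+$ read through a continuous open map. The number $k$ is finite and unique, and the criteria are unique up to triangular transformations. (iii) On $\R^n_+$, the usual lexicographic preferences are the only strongly monotone preferences that satisfy the two conditions and do not depend on units of measurement.
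\end{abstract}

\noindent{\bf Keywords:} lexicographic preferences; continuous utility; endogenous criteria; compromise; tracking

\section{Introduction}

Suppose an individual ranks alternatives by going down a list of criteria and stopping at the first one that separates them. A traveler may look for the cheapest trip and, among equally cheap trips, for the fastest. A planner may attend first to the worst-off person and then to the second worst-off. Both rules are lexicographic, but their criteria need not be the attributes that an observer has recorded. The cost of a trip is a sum of several fares, and the identity of the worst-off person changes with the allocation. Which properties of a preference reveal that there is some list of criteria behind it, and can the list be recovered?

For a list of length one the answer is classical: a continuous preference has a continuous utility function (Eilenberg 1941, Debreu 1954, 1964). For longer lists, the known characterizations take further structure as given. Fishburn (1975), Mitra and Sen (2014) and Petri and Voorneveld (2016) fix the attributes and rule out tradeoffs among them by an axiom of noncompensation. Hausner (1954) and Blume et al.\ (1991) use mixtures and an independence axiom. Without such structure, every preference is lexicographic if the list may be arbitrarily long and the criteria arbitrarily irregular (Chipman 1960; see also Fishburn 1974, Beardon et al.\ 2002, Mandler 2021). The list can be taken countable for Borel orders (Harrington et al.\ 1988) and finite for semialgebraic ones (Ramakrishnan 2013), but these criteria need not be continuous. Knoblauch (2003) studies continuity of the representation when the preference is already known to be lexicographically representable.

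Our starting point is the work of Goswami, Mitra and Sen (2021), who showed that continuity arguments can take over the role of noncompensation. They characterize the lexicographic preferences on $\R^n_+$ using `mild continuity', which asks for continuity only at pairs that differ in every attribute, together with conditions on monotonicity, on closed lower sets and on the addition of common attributes. Each of their axioms refers to the given attributes. This paper carries out their program with axioms that mention only the preference and the topology. The criteria, their order of priority and their number all become conclusions.

\subsection{Weakening continuity}

Goswami et al.\ (2021) find the most important attribute by taking the closure of a lower contour set. To reach the other criteria we take closures of \emph{intervals}, the sets of alternatives ranked between two given alternatives.

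Let $x$ be strictly preferred to $y$. Continuity says that the ranking survives a small change in $x$. \emph{Tracking} asks only that it can be maintained by an accompanying small change in $y$, without a sudden expansion of the interval between the two. If the faster of two equally cheap trips becomes slightly dearer, the traveler's ranking is reversed, but it is restored once the other trip becomes dearer by the same amount. The second condition asks for a \emph{compromise} between $x$ and $y$. This is an intermediate alternative $z$ such that $x$ cannot be approximated by alternatives ranked between $z$ and $y$, nor $y$ by alternatives ranked between $x$ and $z$. Every continuous preference on a connected space satisfies both conditions.

\subsection{The results}

We first show that compromise and tracking imply a lexicographic representation by countably many continuous criteria, and we construct a shortest one (Theorem \ref{tcount}). The hypotheses cover continuous preferences on connected spaces, the usual lexicographic preferences, leximin and lexi-max, and lexicographic expected utility on a simplex.

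The main result (Theorem \ref{tmain}) is an exact characterization. We ask that compromises be available near both ends of an interval, that intervals not shrink suddenly, and that every improvement can be followed by a comparable one. On a connected space these conditions and tracking hold if and only if the preference is lexicographic in \emph{finitely many} continuous criteria that can locally be varied independently. If no two distinct alternatives are indifferent, the criteria form a global coordinate system. The set of alternatives is then an open subset of $\R^k_+$ with its usual lexicographic order, although it was not assumed to be finite-dimensional (Corollary \ref{ccoord}).

Finally we return to $\R^n_+$ and ask when the criteria are the given attributes. Under compromise and tracking, this happens exactly when the preference is strongly monotone and unaffected by the units in which the attributes are measured (Theorem \ref{tattr}).

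\subsection{One criterion at a time}

The criteria are recovered from the failures of continuity. Two alternatives tie on the first criterion when arbitrarily small perturbations can rank them either way. They also tie on the second when this remains true for perturbations that keep the first tie, and so on. The work lies in showing that these ties are transitive, that the process does not stall and that, under the additional axioms, it ends after finitely many steps.

Iterating the set of discontinuities is a standard device for functions of the first Baire class (Kechris and Louveau 1990). Grouping points by the size of the interval between them goes back to the Archimedean classes used by Hausner (1954), and is used for definable orders by Onshuus and Steinhorn (2009) and Ramakrishnan (2013). Each step of our process is turned into a function by the theorem of Levin (1983).

\subsection{Tracking and noncompensation}

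Tracking is implied by continuity and, on the open orthant, also by Fishburn's noncompensation axiom (Proposition \ref{pnonc}). Table 1 compares the conditions on $\R^2_+$.

\begin{center}
{\bf Table 1 Four preferences on $\R^2_+$}\\[4pt]
{\small\begin{tabular}{|l|c|c|c|c|}\hline
 & Utility $x_1+x_2$ & Lexicographic & Leximin & Example \ref{ecurve}\\ \hline
Continuity & $\checkmark$ & & & \\ \hline
Noncompensation & & $\checkmark$ & & \\ \hline
Mild continuity & $\checkmark$ & $\checkmark$ & & \\ \hline
Axioms of Theorem \ref{tmain} & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$\\ \hline
\end{tabular}}
\end{center}

Section \ref{frame} sets up the framework. Section \ref{count} treats countably many criteria. Section \ref{finite} treats finitely many and contains the main result. Section \ref{disc} examines the axioms. Supporting proofs are collected in the Appendix.

\section{The analytical framework}\label{frame}

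The set of alternatives $X$ is a locally compact separable metric space, for instance an open or closed subset of $\R^n$. A \emph{preference} is a complete and transitive relation $\succsim$ on $X$, with strict part $\succ$ and indifference $\sim$. We assume that $x\succ y$ for some $x,y$. Relations are viewed as subsets of $X\times X$, and $E(x)$ is the class of $x$ under an equivalence relation $E$.

\begin{defn}
Let $\alpha$ be an ordinal. A family $(u_\beta)_{\beta<\alpha}$ of continuous real functions on $X$, called \emph{criteria}, is a \emph{continuous lexicographic utility of length $\alpha$} if the following holds: $x\succ y$ if and only if some criterion differs at $x$ and $y$, and the first such criterion is larger at $x$.
\end{defn}

For a finite list $v=(v_1,\ldots,v_k)$ this says that $x\succsim y\Leftrightarrow v(x)\geq_L v(y)$, where $\geq_L$ is the lexicographic order of $\R^k$.

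Sequences are indexed by superscripts. For sets $A^m\subseteq X$, let
\[
\Li A^m=\{z\mid d(z,A^m)\to 0\},\qquad \Ls A^m=\{z\mid \liminf\nolimits_m d(z,A^m)=0\}.
\]
Both sets are closed, and neither changes if each $A^m$ is replaced by its closure. A map $f:X\to Y$ into a metric space is \emph{open} if it sends open subsets of $X$ to open subsets of $Y$. An open map has the following lifting property:
\begin{equation}\label{lift}
\text{if } a^m\to f(z)\text{ in }Y,\text{ there are } z^m\to z\text{ with } f(z^m)=a^m\text{ for large }m.
\end{equation}

We use two known results. For the first, see Levin (1983) or Minguzzi (2011). The second is an immediate consequence of the error bound of Hoffman (1952).

\begin{res}\label{levin}
If $R$ is a closed, reflexive and transitive relation on $X$, there is a continuous $u:X\to\R$ such that $xRy$ implies $u(x)\geq u(y)$, with strict inequality unless $yRx$.
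\end{res}

\begin{res}\label{hoff}
A linear map, restricted to a convex polyhedron in $\R^k$, is open onto its image.
\end{res}

\subsection{Some useful concepts}

\subsubsection{Intervals and compromises}

The \emph{interval} $[x,y]=[y,x]$ is the set of all $z$ with $x\succsim z\succsim y$ or $y\succsim z\succsim x$. Thus $[x,x]$ is the indifference class of $x$. We write $J(x,y)$ for the closure of $[x,y]$. We say $z$ is \emph{strictly between} $x$ and $y$ if $x\succ z\succ y$ or $y\succ z\succ x$.

\begin{defn}
An alternative $z$ is a \emph{compromise} between $x$ and $y$ if it is strictly between them, $x\notin J(z,y)$ and $y\notin J(x,z)$.
\end{defn}

For the lexicographic preference on $\R^2_+$, with $x=(2,5)$ and $y=(0,5)$, the alternative $(1,5)$ is a compromise. The alternative $(2,1)$ is strictly between $x$ and $y$ but is not a compromise, since it concedes nothing on the criterion that separates them.

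\subsubsection{Tracking}

\begin{defn}
Let $x\not\sim y$ and $x^m\to x$. A sequence $y^m$ \emph{tracks $y$ along $x^m$} if (i) $y^m\to y$, (ii) for large $m$ the pair $x^m,y^m$ has the same strict ranking as $x,y$ and (iii) $\Ls[x^m,y^m]\subseteq J(x,y)$.
\end{defn}

Condition (iii) will mostly be used in the following form:
\begin{equation}\label{avoid}
\text{if } p^m\to p\notin J(x,y),\text{ then } p^m\notin J(x^m,y^m)\text{ for large }m.
\end{equation}
For $x\succ y$, a \emph{reversal} of $(x,y)$ is a sequence $(x^m,y^m)\to(x,y)$ with $y^m\succ x^m$.

\subsubsection{Coarse indifference}

The next notion describes agreement on the first few criteria before any criterion has been constructed.

\begin{defn}\label{dcoarse}
A \emph{coarse indifference} is a closed equivalence relation $E$ on $X$ such that
\begin{enumerate}[(a)]
\item if $xEy$, then $[x,y]\subseteq E(x)$;
\item if $y$ is strictly between $x$ and $z$, $xEy$ and $x\notin J(y,z)$, then $yEz$.
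\end{enumerate}
Its \emph{refinement} is the relation $E'=\overline{E\cap{\succsim}}\ \cap\ \overline{E\cap{\precsim}}$, where a bar denotes closure.
\end{defn}

By (a), ${\sim}\subseteq E'\subseteq E$. The relation $X\times X$ is a coarse indifference, and so is any intersection of coarse indifferences.

\section{Lexicographic utility with countably many criteria}\label{count}

\subsection{The representation}

\begin{ax}[Compromise]\label{acomp}
If $x\succ y$, there is a compromise between $x$ and $y$.
\end{ax}

\begin{ax}[Tracking]\label{atrack}
If $x\not\sim y$ and $x^m\to x$, some sequence tracks $y$ along $x^m$.
\end{ax}

\begin{rem}\label{rcont}
Suppose $\succsim$ is continuous, so that it is closed in $X\times X$. Then the constant sequence $y^m=y$ gives Axiom \ref{atrack}. Intervals are closed, so any alternative strictly between $x$ and $y$ is a compromise. If $X$ is connected such an alternative exists, and Axiom \ref{acomp} holds too.
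\end{rem}

\begin{lem}\label{lbasic}
Suppose Axioms \ref{acomp} and \ref{atrack} hold.
\begin{enumerate}[\rm(i)]
\item If $x\succ y$, there are neighborhoods $U$ of $x$ and $V$ of $y$ such that $p\succ q$ for all $p\in U\cap[x,y]$ and $q\in V\cap[x,y]$.
\item If $x\succ z\succ y$, then $x\notin J(z,y)$ or $y\notin J(x,z)$.
\item If $x\succ z\succ y$, $(x^m,y^m)\to(x,y)$ and $x^m\succsim y^m$, there are $z^m\to z$ with $x^m\succ z^m\succ y^m$ for large $m$.
\item The relation $\sim$ is closed.
\end{enumerate}
\end{lem}
\pf See the Appendix.\qed

\begin{lem}\label{lrefine}
Suppose Axioms \ref{acomp} and \ref{atrack} hold and $E$ is a coarse indifference. Then {\rm(i)} $E'$ is a coarse indifference and {\rm(ii)} $E'\neq E$ unless $E={\sim}$.
\end{lem}
\pf See the Appendix.\qed

\medskip
Put $E_0=X\times X$, $E_{\beta+1}=E_\beta'$, and $E_\lambda=\bigcap_{\beta<\lambda}E_\beta$ at limit ordinals. A strictly decreasing well-ordered family of closed sets in a separable metric space is countable. By Lemma \ref{lrefine} there is therefore a first ordinal $\alpha$ with $E_\alpha={\sim}$, and $\alpha$ is countable. We keep this notation from now on.

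\begin{thm}\label{tcount}
A preference satisfying Axioms \ref{acomp} and \ref{atrack} has a continuous lexicographic utility $(u_\beta)_{\beta<\alpha}$ of countable length $\alpha$, such that for every $\gamma\leq\alpha$,
\begin{equation}\label{agree}
xE_\gamma y\iff u_\beta(x)=u_\beta(y)\text{ for all }\beta<\gamma.
\end{equation}
It has no shorter continuous lexicographic utility.
\end{thm}

\pf For $\beta<\alpha$ let $R_\beta$ be the closure of $E_\beta\cap{\succsim}$. By the definition of refinement,
\[
R_\beta=(E_\beta\cap{\succsim})\cup E_{\beta+1}.
\]
By condition (a) for $E_{\beta+1}$, the preference linearly orders the $E_{\beta+1}$-classes, and $R_\beta$ compares two members of an $E_\beta$-class by this order. So $R_\beta$ is closed, reflexive and transitive. Let $u_\beta$ be given by Result \ref{levin}. For $xE_\beta y$ we then have $u_\beta(x)=u_\beta(y)$ if $xE_{\beta+1}y$, and otherwise $u_\beta$ is larger at the preferred alternative. Now (\ref{agree}) follows by induction on $\gamma$. If $x\sim y$, all criteria agree. If $x\succ y$, the first ordinal $\gamma$ with $(x,y)\notin E_\gamma$ is a successor $\beta+1$. The criteria before $u_\beta$ then agree, and $u_\beta(x)>u_\beta(y)$. This gives the representation.

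Let $(w_\beta)_{\beta<\delta}$ be any continuous lexicographic utility. Suppose all criteria before $w_\beta$ agree on every pair in $E_\beta$. Then $w_\beta(x)\geq w_\beta(y)$ on $E_\beta\cap{\succsim}$, and hence on its closure. So $w_\beta$ agrees on every pair in $E_{\beta+1}$. By induction all the criteria agree on every pair in $E_\delta$. Thus $E_\delta={\sim}$ and $\delta\geq\alpha$.\qed

\begin{cor}\label{cbest}
Under Axioms \ref{acomp} and \ref{atrack}, every nonempty compact set has a best and a worst element.
\end{cor}
\pf Maximize (or minimize) the criteria in turn, taking intersections at limit ordinals. The resulting nested sets are compact and nonempty.\qed

\subsection{Cells and layers}

A \emph{cell} is a class of some $E_\beta$. Cells are closed, and two cells that meet are nested. A cell is \emph{trivial} if it is an indifference class. For $x\not\sim y$, the \emph{level} of the pair is the first $\beta$ with $u_\beta(x)\neq u_\beta(y)$, and we put $C(x,y)=E_\beta(x)$. For $x\sim y$ we put $C(x,y)=[x,x]$. In both cases $C(x,y)$ is the smallest cell containing $x$ and $y$.

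For a nontrivial cell $C$, let $u_C$ be the first criterion that is not constant on $C$. The nonempty level sets of $u_C$ in $C$ are the \emph{layers} of $C$. By (\ref{agree}) they are cells. For $x,y\in C$, we have $C(x,y)=C$ exactly when $x$ and $y$ lie in different layers.

\begin{lem}\label{lslab}
Suppose Axioms \ref{acomp} and \ref{atrack} hold. Let $x\succ y$ and $C=C(x,y)$.
\begin{enumerate}[\rm(i)]
\item $J(x,y)=\{z\in C\mid u_C(y)\leq u_C(z)\leq u_C(x)\}$.
\item The compromises between $x$ and $y$ are the $z\in C$ with $u_C(y)<u_C(z)<u_C(x)$.
\item A cell that contains exactly one of $x,y$ is contained in $J(x,y)$.
\end{enumerate}
\end{lem}
\pf See the Appendix.\qed

\section{Lexicographic utility with finitely many criteria}\label{finite}

\subsection{Persistence and nonsatiation}

We now strengthen Axiom \ref{acomp} and add two axioms.

\begin{axA}[Local compromise]
If $x\succ y$, every neighborhood of $x$ and every neighborhood of $y$ contains a compromise between $x$ and $y$.
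\end{axA}

\begin{ax}[Persistence]\label{apers}
If $(x^m,y^m)\to(x,y)$, then $[x,y]\subseteq\Li[x^m,y^m]$.
\end{ax}

\begin{ax}[Nonsatiation]\label{asat}
If $x\succ y$, there is a $w$ such that $x$ is a compromise between $w$ and $y$.
\end{ax}

Axiom \ref{apers} is lower hemicontinuity of the interval correspondence. It includes the case $x=y$, and so applies to indifference classes as well.

\begin{prop}\label{pnec}
Let $P\subseteq\R^k$ be a convex polyhedron and let $v:X\to P$ be continuous and open. The preference given by $x\succsim y\Leftrightarrow v(x)\geq_L v(y)$ satisfies Axioms 1A, \ref{atrack} and \ref{apers}. If $P=\R^k_+$ or $P=\R^k$, it also satisfies Axiom \ref{asat}.
\end{prop}
\pf See the Appendix.\qed

\medskip
By Result \ref{hoff}, the proposition applies to lexicographic expected utility on a simplex. It applies to leximin and lexi-max on $\R^n_+$, because sorting the coordinates is an open map onto the cone of sorted vectors. For leximin we can take $P=\R^n_+$, using as criteria the smallest coordinate and the successive differences of the sorted coordinates.

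The main result rests on three lemmas. The first says that one can always move to a nearby higher layer. The other two say that a reversal has to come from a difference of greater importance than the one it reverses.

\begin{lem}\label{lmove}
Suppose Axioms 1A, \ref{atrack} and \ref{asat} hold. Let $C$ be a nontrivial cell and $x\in C$. Every neighborhood of $x$ contains a point of $C$ where $u_C$ is larger than at $x$. Unless $x$ minimizes $u_C$ on $C$, it also contains a point of $C$ where $u_C$ is smaller.
\end{lem}

\begin{lem}\label{llayer}
Suppose Axioms \ref{acomp}--\ref{apers} hold. Let $x\succ y$ and let $(x^m,y^m)$ be a reversal of $(x,y)$ with $\Ls[x^m,y^m]\subseteq C(x,y)$. Let $A^m$ and $B^m$ be the layers of $C(x^m,y^m)$ that contain $x^m$ and $y^m$ respectively. Then $C(x,y)\subseteq\Li A^m$ and $C(x,y)\subseteq \Li B^m$.
\end{lem}

\begin{lem}\label{lescape}
Suppose Axioms 1A and \ref{atrack}--\ref{asat} hold. If $x\succsim y$, $(x^m,y^m)\to(x,y)$ and $y^m\succ x^m$, then $\Ls C(x^m,y^m)$ is not contained in $C(x,y)$.
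\end{lem}
\pf See the Appendix for all three.\qed

\subsection{The main result}

\begin{thm}\label{tmain}
Let $\succsim$ be a preference on a connected, locally compact separable metric space $X$. Then {\rm(L1)} and {\rm(L2)} are equivalent.
\begin{enumerate}
\item[\rm(L1)] Axioms 1A, \ref{atrack}, \ref{apers} and \ref{asat} hold.
\item[\rm(L2)] There are a positive integer $k$ and a continuous open map $v:X\to\R^k_+$ such that
\[
x\succsim y\iff v(x)\geq_L v(y).
\]
\end{enumerate}
\end{thm}

Openness is relative to $\R^k_+$. Open maps into $\R^k$ are included, since $\R^k$ can be identified with the interior of $\R^k_+$.

\medskip
\pf (L2)$\Rightarrow$(L1) is part of Proposition \ref{pnec}.

(L1)$\Rightarrow$(L2): For an integer $j\geq0$, consider the following statement.
\begin{quote}
$(H_j)$ There is a continuous open map $f:X\to\R^j_+$ such that $f(x)=f(y)$ if and only if $xE_jy$, and $x\succsim y$ implies $f(x)\geq_Lf(y)$.
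\end{quote}
The statement $(H_0)$ holds, with $\R^0_+$ a single point. Assume $(H_j)$ and $E_j\neq{\sim}$. Steps 1--5 prove $(H_{j+1})$.

\smallskip
\emph{Step 1: No $E_j$-class is trivial.} Let $G$ be the union of the nontrivial $E_j$-classes, so that $G\neq\varnothing$. Let $xE_jy$ with $x\not\sim y$, and let $x^m\to x$. By (\ref{lift}) there are $y^m\to y$ with $x^mE_jy^m$. By Lemma \ref{lbasic}(iv), $x^m\not\sim y^m$ for large $m$. So $G$ is open.

Suppose $x^m\in G$ and $x^m\to x\notin G$. By Lemma \ref{lmove} there are $y^m\in E_j(x^m)$ with $y^m\succ x^m$ and $y^m\to x$. As $E_j$ is closed, $\Ls C(x^m,y^m)\subseteq E_j(x)=C(x,x)$, contrary to Lemma \ref{lescape}. So $G$ is also closed, and connectedness gives $G=X$.

\smallskip
\emph{Step 2: The layers of each $E_j$-class are $E_{j+1}$-classes.} By Step 1, an $E_j$-class has the form $C(x,y)$ with $x\succ y$. If $xE_{j+1}y$, then since $\sim$ is closed, $(x,y)$ has a reversal $(x^m,y^m)$ lying in $E_j$. Then $\Ls C(x^m,y^m)\subseteq E_j(x)=C(x,y)$, contrary to Lemma \ref{lescape}. So $u_j$ is not constant on the class.

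\smallskip
\emph{Step 3: The next criterion.} Let $M$ be the set of all $x$ that minimize $u_j$ on $E_j(x)$. By (\ref{lift}) and the continuity of $u_j$, the complement of $M$ is open. We construct a continuous $g:X\to\R_+$ that vanishes exactly on $M$ and orders each $E_j$-class as $u_j$ does.

If $M=\varnothing$, take $g=\exp u_j$. Otherwise let $R=R_j\cup(X\times M)$, with $R_j$ as in the proof of Theorem \ref{tcount}. This relation is closed and reflexive. It is transitive because $y\in M$ and $yR_jz$ imply $z\in M$. It coincides with $R_j$ on each $E_j$-class, treats all points of $M$ as equivalent and puts every other point strictly above them. Take $g$ from Result \ref{levin} and subtract its constant value on $M$.

For every $y\in X$ we have:
\begin{equation}\label{up}
\begin{gathered}
\text{if }(a^m,c^m)\to(f(y),g(y))\text{ in }\R^{j+1}_+,\text{ there are }q^m\to y\\
\text{with } f(q^m)=a^m\text{ and }g(q^m)>c^m\text{ for large }m.
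\end{gathered}
\end{equation}
Indeed, let $Q^m=\{q\mid f(q)=a^m,\ g(q)>c^m\}$. By (\ref{lift}), $\Li Q^m$ contains every $p\in E_j(y)$ with $g(p)>g(y)$. By Step 2 and Lemma \ref{lmove}, such points come arbitrarily close to $y$. As $\Li Q^m$ is closed, it contains $y$.

\smallskip
\emph{Step 4: If $y^m\to y$, then $E_{j+1}(y)\subseteq\Li E_{j+1}(y^m)$.} Let $C=E_{j+1}(y)$. If $C$ is trivial, this follows from Axiom \ref{apers}. Otherwise use Lemma \ref{lmove} to choose $x\in C$ with $u_C(x)>u_C(y)$, so that $C=C(x,y)$. Let $x^m$ track $x$ along $y^m$. Since $(f(x),g(x))=(f(y),g(y))$, (\ref{up}) gives $q^m\to y$ with $f(q^m)=f(x^m)$ and $g(q^m)>g(x^m)$. Thus $(x^m,q^m)$ is a reversal of $(x,y)$.

On $[x^m,q^m]$ the map $f$ equals $f(x^m)$, and $g$ lies between $g(x^m)$ and $g(q^m)$. Hence $\Ls[x^m,q^m]\subseteq C$. The layer of $C(x^m,q^m)=E_j(x^m)$ that contains $x^m$ is $E_{j+1}(x^m)$. So Lemma \ref{llayer} gives
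\[
C\subseteq\Li E_{j+1}(x^m).
\]
It remains to show that $y^m\in E_{j+1}(x^m)$ for large $m$. If not, Lemma \ref{lslab}(iii) gives $E_{j+1}(x^m)\subseteq J(x^m,y^m)$ for infinitely many $m$. By tracking, $C\subseteq J(x,y)$. Then $x$ maximizes $u_C$ on $C$ by Lemma \ref{lslab}(i), contrary to Lemma \ref{lmove}.

\smallskip
\emph{Step 5: The map $(f,g):X\to\R^{j+1}_+$ is open.} Suppose not. Then there are $y\in X$, a compact neighborhood $K$ of $y$, and points $(a^m,c^m)\to(f(y),g(y))$ of $\R^{j+1}_+$ that are not in the image of $K$. Take $q^m$ from (\ref{up}). For large $m$, let $w^m$ minimize $g$ on the compact set
\[
\{q\in K\mid f(q)=a^m,\ g(q)\geq c^m\},
\]
which contains $q^m$. Then $c^m<g(w^m)\leq g(q^m)$. Pass to a subsequence along which $w^m\to w$. We have $f(w)=f(y)$ and $g(w)=g(y)$, so $wE_{j+1}y$. By Step 4, for large $m$ the class $E_{j+1}(w^m)$ contains an interior point $p$ of $K$. Since $g(p)=g(w^m)>c^m\geq0$, we have $p\notin M$. By Lemma \ref{lmove} and the continuity of $g$, there is $q\in K$ with $f(q)=a^m$ and $c^m<g(q)<g(w^m)$. This contradicts the choice of $w^m$. So $(f,g)$ satisfies $(H_{j+1})$.

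\smallskip
\emph{Step 6: The process is finite.} Suppose $E_j\neq{\sim}$ for every integer $j$. Then Steps 1--5 apply to every $j$. Let $C$ be a class of $E_\omega=\bigcap_{j<\omega} E_j$, and write $C=C(x,y)$ with $x\succsim y$. By Step 2 and Lemma \ref{lmove}, there are $y^j\to y$ with $y^j\in E_j(y)$ and $u_j(y^j)>u_j(y)=u_j(x)$. Then $y^j\succ x$ and $C(x,y^j)=E_j(y)$. These cells are closed and decreasing, so $\Ls C(x,y^j)=\bigcap_jE_j(y)=C$. This contradicts Lemma \ref{lescape}.

Hence $E_k={\sim}$ for a first integer $k$, and $(H_k)$ gives (L2).\qed

\begin{cor}\label{cuniq}
In {\rm(L2)}, $k=\alpha$ is the least length of a continuous lexicographic utility. If $v$ and $\tilde v$ both satisfy {\rm(L2)}, then $\tilde v_j=\phi_j(v_1,\ldots,v_j)$ for each $j$, where $\phi_j$ is continuous and strictly increasing in its last argument on the range of $(v_1,\ldots,v_j)$.
\end{cor}

\pf We show by induction that $xE_jy$ if and only if $v_1,\ldots,v_j$ agree at $x$ and $y$. Assume this for some $j<k$. The last paragraph of the proof of Theorem \ref{tcount} gives the `only if' part for $j+1$. Conversely, let $v_1,\ldots,v_{j+1}$ agree at $x$ and $y$. By (\ref{lift}), an arbitrarily small change in either alternative raises $v_{j+1}$ and keeps $v_1,\ldots,v_j$ fixed. So $xE_{j+1}y$.

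By openness, $E_j\neq{\sim}$ for $j<k$. Thus $k=\alpha$, which is least by Theorem \ref{tcount}. The same description of $E_j$ holds for $\tilde v$, so $\phi_j$ is well defined. It is continuous because $(v_1,\ldots,v_j)$ is open. It is strictly increasing in its last argument because $v$ and $\tilde v$ represent the same preference.\qed

\begin{cor}\label{ccoord}
Let $X$ be connected and suppose no two distinct alternatives are indifferent. Then {\rm(L1)} holds if and only if some homeomorphism of $X$ onto a relatively open subset of some $\R^k_+$ carries $\succsim$ to $\geq_L$. If $X\subseteq\R^n$ has nonempty interior, then $k=n$.
\end{cor}

\pf A continuous open injection is a homeomorphism onto an open set. The last claim follows from the invariance of domain.\qed

\begin{rem}
Openness is a richness condition on the domain. Suppose a preference has any continuous lexicographic utility $(v_1,\ldots,v_k)$. Regard $X$ as a subspace of the Hilbert cube $Q$, and embed it in $Q\times\R^k_+$ by $x\mapsto(x,e^{v_1(x)},\ldots,e^{v_k(x)})$. Ranking $Q\times\R^k_+$ lexicographically by its second factor extends the preference and satisfies (L2). So a preference has a continuous lexicographic utility of finite length if and only if it extends to a preference satisfying (L1) on a larger connected, locally compact separable metric space.
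\end{rem}

\subsection{When the criteria are the given attributes}

Let $X=\R^n_+$. A preference is \emph{lexicographic in the attributes} if the coordinates, taken in some order, form a lexicographic utility. These are the preferences characterized by Goswami et al.\ (2021). A preference is \emph{strongly monotone} if $x\geq y$ and $x\neq y$ imply $x\succ y$. It is \emph{unit-free} if $x\succsim y\Leftrightarrow gx\succsim gy$ for every $g\in(0,\infty)^n$, where products are taken coordinate by coordinate. This is the ratio-scale invariance studied by Tsui and Weymark (1997). It allows tradeoffs, as Cobb-Douglas preferences show.

\begin{thm}\label{tattr}
A preference on $\R^n_+$ is lexicographic in the attributes if and only if it is strongly monotone, is unit-free and satisfies Axioms \ref{acomp} and \ref{atrack}.
\end{thm}
\pf See the Appendix.\qed

\section{Discussion on the axioms}\label{disc}

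\subsection{Noncompensation, mild continuity and tracking}

Fishburn's noncompensation axiom says that the ranking of $x$ and $y$ depends only on the signs of the differences $x_i-y_i$.

\begin{prop}\label{pnonc}
On $X=(0,\infty)^n$, a noncompensatory preference is unit-free, and a unit-free preference satisfies Axiom \ref{atrack}.
\end{prop}

\pf A change of units preserves the signs of the differences. For the second claim, let $x\not\sim y$ and $x^m\to x$. Write $x^m=g^mx$ with $g^m\to(1,\ldots,1)$, and put $y^m=g^my$. Then $x^m,y^m$ are ranked as $x,y$ are, and $[x^m,y^m]=g^m[x,y]$. So $y^m$ tracks $y$.\qed

\medskip
The same argument shows that every translation invariant preference on $\R^n$ satisfies Axiom \ref{atrack}. In the other direction, our axioms imply neither noncompensation nor mild continuity.

\begin{ex}\label{ecurve}
On $\R^2_+$ take the criteria $v(x)=(x_1(1+x_2),\,x_2)$. The map $v$ is a homeomorphism of $\R^2_+$, so (L1) holds. The preference is strongly monotone. We have $(1,1)\succ(2,0)$, whereas $(2+\varepsilon,0)\succ(1,1)$ for all $\varepsilon>0$. Thus noncompensation fails, and continuity fails at a pair that differs in both attributes.
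\end{ex}

\subsection{Robustness of the axioms}

None of the four axioms can be removed from Theorem \ref{tmain}.

\begin{ex}[\bf Only Axiom 1A fails]
On $X=\R^2$ let $p(s,t)=(e^s\cos t,e^s\sin t)$, and use as criteria the two components of $p$ followed by $t$. Since $p$ is open, the proof of Proposition \ref{pnec} gives Axioms \ref{atrack}--\ref{asat} for pairs with $p(x)\neq p(y)$. If $p(x)=p(y)$, the interval $[x,y]$ is finite. Then $y^m=x^m+y-x$ gives Axiom \ref{atrack} and $w=x+(0,2\pi)$ gives Axiom \ref{asat}. Axiom \ref{apers} holds because a nearby interval $[x^m,y^m]$ either is a translate of $[x,y]$ or contains the fiber of $p$ over the midpoint of $p(x^m)$ and $p(y^m)$. But nothing lies strictly between $x$ and $x+(0,2\pi)$.
\end{ex}

\begin{ex}[\bf Only Axiom \ref{atrack} fails]\label{eflip}
On $\R^2$ rank first by $x_1$. Break ties by $x_2$ if $x_1$ is rational and by $-x_2$ otherwise. An interval is a vertical segment if its endpoints have the same first coordinate. Otherwise it lies between the open and the closed vertical strip that they span. Axioms 1A, \ref{apers} and \ref{asat} follow. However, there is no continuous lexicographic utility of any length. The first criterion that is not constant on every vertical line would be nondecreasing on the rational lines and nonincreasing on the others, hence constant on all of them. By Theorem \ref{tcount}, Axiom \ref{atrack} fails.
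\end{ex}

\begin{ex}[\bf Only Axiom \ref{apers} fails]
Let $T=\{0\}\cup\{\pm2^{-i}\mid i\geq1\}$ and $X=(T\times\R)\cup(\R\times\{0\})$, a closed connected subset of the plane. The utility $x_1+x_1^2x_2$ is continuous and has no local maximum or minimum on $X$, so Axioms 1A, \ref{atrack} and \ref{asat} hold. We have $(0,0)\sim(0,1)$, but the indifference classes of the points $(3\cdot2^{-m},0)$ stay away from $(0,1)$.
\end{ex}

\begin{ex}[\bf Only Axiom \ref{asat} fails]
The lexicographic preference on $[0,1]^2$ satisfies the other axioms by Proposition \ref{pnec}, and it has a best element.
\end{ex}

\begin{rem}
Example \ref{eflip} shows that Theorem \ref{tcount} needs Axiom \ref{atrack}. To see that it needs Axiom \ref{acomp}, rank $\R$ by a discontinuous additive function. Its graph is dense in the plane, so $J(x,y)=\R$ whenever $x\not\sim y$, and Axiom \ref{atrack} holds. Yet $\succsim$ is dense in $\R^2$, so every continuous criterion is constant. Finally, Theorem \ref{tmain} needs local compactness. The lexicographic order on $\R^{\mathbb N}$ with the product topology satisfies all four axioms, by the proof of Proposition \ref{pnec}. By the proof of Corollary \ref{cuniq}, it requires infinitely many continuous criteria.
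\end{rem}

\section*{Appendix}

Axioms \ref{acomp}--\ref{apers}, coarse indifferences, cells and layers are all unchanged when $\succsim$ is replaced by $\precsim$. `By symmetry' refers to this replacement.

\pfof{Lemma \ref{lbasic}} (i) Let $c$ be a compromise between $x$ and $y$, and put $U=X\setminus J(c,y)$ and $V=X\setminus J(x,c)$. Then $p\succ c\succ q$ for all $p\in U\cap[x,y]$ and $q\in V\cap[x,y]$.

(ii) Otherwise there are $p\in U\cap[z,y]$ and $q\in V\cap[x,z]$. Then $q\succsim p$, contrary to (i).

(iii) By (ii) and symmetry we may assume $y\notin J(x,z)$. Let $z^m$ track $z$ along $x^m$. For large $m$ we have $x^m\succ z^m$ and, by (\ref{avoid}), $y^m\notin[x^m,z^m]$. As $x^m\succsim y^m$, this forces $z^m\succ y^m$.

(iv) Suppose $x^m\sim y^m$ and $(x^m,y^m)\to(x,y)$ with $x\succ y$. Applying (iii) to a compromise $z$ gives $x^m\succ y^m$ for large $m$, a contradiction.\qed

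\pfof{Lemma \ref{lrefine}} The relation $E'$ is closed and symmetric, and it contains $\sim$. By Lemma \ref{lbasic}(iv), a pair $x\succ y$ belongs to $E'$ if and only if it has a reversal lying in $E$.

(i) We prove three claims.

\smallskip
\emph{Claim 1: If $y$ is strictly between $x$ and $z$, $xE'y$ and $x\notin J(y,z)$, then $xE'z$.}

By symmetry let $x\succ y\succ z$. Take a reversal $(x^m,y^m)$ of $(x,y)$ in $E$, and let $z^m$ track $z$ along $y^m$. For large $m$, (\ref{avoid}) gives $x^m\notin[y^m,z^m]$, so $y^m\succ z^m\succ x^m$. By (a), $x^mEz^m$. So $(x^m,z^m)$ is a reversal of $(x,z)$ in $E$.

\smallskip
\emph{Claim 2: If $xE'y$ and $z$ is strictly between $x$ and $y$, then $xE'z$.}

By symmetry let $x\succ z\succ y$. By (a), $[x,y]$ lies in one $E$-class. If $x\in J(z,y)$, then $(x,z)$ is a limit of pairs $(p,z)$ with $p\in[z,y]$. These pairs lie in $E\cap{\precsim}$, while $(x,z)\in E\cap{\succsim}$, so $xE'z$.

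If $x\notin J(z,y)$, take a reversal $(x^m,y^m)$ of $(x,y)$ in $E$ and let $z^m$ track $z$ along $y^m$. For large $m$ we have $z^m\succ y^m\succ x^m$ and $x^m\notin J(y^m,z^m)$. By (b), $y^mEz^m$. So $(x^m,z^m)$ is a reversal of $(x,z)$ in $E$.

\smallskip
\emph{Claim 3: If $xE'y$ and $z\sim y$, then $xE'z$.}

This is clear if $x\sim y$. Otherwise let $c$ be a compromise between $x$ and $y$. By Claim 2, $xE'c$. Also $c$ is strictly between $x$ and $z$, and $x\notin J(c,y)=J(c,z)$. Claim 1 gives $xE'z$.

\smallskip
By Claims 2 and 3, $xE'y$ implies $xE'z$ for all $z\in[x,y]$, which is (a) for $E'$. For transitivity, let $xE'y$ and $yE'z$. If $z\in[x,y]$ or $x\in[y,z]$, then $xE'z$ by what was just shown. Otherwise $y$ is strictly between $x$ and $z$. By Lemma \ref{lbasic}(ii), $x\notin J(y,z)$ or $z\notin J(y,x)$, and in either case Claim 1 gives $xE'z$. Finally, Claim 1 and transitivity give (b) for $E'$.

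\smallskip
(ii) Suppose $E'=E\neq{\sim}$. By Lemma \ref{lbasic}(iv), $F=E\setminus{\sim}$ is a nonempty locally compact space. For $U,V$ in a countable base of $X$, let $P(U,V)$ be the set of pairs $(x,y)\in F\cap(U\times V)$ such that
\begin{equation}\label{wit}
p\succ q\quad\text{for all }p\in U\cap[x,y]\text{ and }q\in V\cap[x,y].
\end{equation}
In particular $x\succ y$ for these pairs. By Lemma \ref{lbasic}(i), the sets $P(U,V)$ and their transposes cover $F$. By Baire's theorem, some $P(U,V)$ is dense in a nonempty relatively open set $O\subseteq F$.

Take $(x,y)\in O\cap P(U,V)$ and a compromise $z$ between $x$ and $y$. As $E'=E$, the pair has a reversal $(x^m,y^m)$ in $E$. Let $z^m$ track $z$ along $x^m$, and let $b^m$ track $y$ along $z^m$. For large $m$,
\[
y^m\succ x^m\succ z^m\succ b^m,\qquad y^m\notin J(x^m,z^m),\qquad x^m\notin J(z^m,b^m).
\]
Two applications of (b) give $b^m\in E(x^m)$. By symmetry there are $a^m\to x$ with $a^m\succ y^m$ and $a^m\in E(y^m)$. Fix a large $m$ and write $(a,q,p,b)=(a^m,y^m,x^m,b^m)$. Then
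\[
a\succ q\succ p\succ b,\qquad (a,b)\in O,\qquad p\in U,\qquad q\in V.
\]
Choose pairs $(\hat a^i,\hat b^i)\in P(U,V)$ converging to $(a,b)$. Two applications of Lemma \ref{lbasic}(iii) give $q^i\to q$ and $p^i\to p$ with $\hat a^i\succ q^i\succ p^i\succ\hat b^i$. For large $i$ we have $p^i\in U$ and $q^i\in V$, so $(\hat a^i,\hat b^i)$ violates (\ref{wit}). This is a contradiction.\qed

\pfof{Lemma \ref{lslab}} Let $\beta$ be the level of $(x,y)$, so that $u_C=u_\beta$.

(i) The set on the right is closed and contains $[x,y]$. Let $z$ belong to it but not to $[x,y]$. By symmetry let $z\succ x$. Then $u_\beta(z)=u_\beta(x)$, so $zE_{\beta+1}x$. If $z\notin J(x,y)$, condition (b) for $E_{\beta+1}$ gives $xE_{\beta+1}y$, which is false.

(ii) If $z\in C$ satisfies both strict inequalities, then $C(x,z)=C(z,y)=C$, and $z$ is a compromise by (i). Conversely, a compromise $z$ lies in $[x,y]\subseteq C$. If $u_C(z)=u_C(x)$, then $C(z,y)=C$ and (i) gives $x\in J(z,y)$, which is excluded. Likewise $u_C(z)\neq u_C(y)$.

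(iii) Such a cell is an $E_\gamma$-class with $\gamma>\beta$. It therefore lies in the layer of $x$ or in that of $y$, and (i) applies.\qed

\pfof{Proposition \ref{pnec}} Let $f_j=(v_1,\ldots,v_j)$. By Result \ref{hoff}, $f_j$ is an open map into the corresponding projection of $P$, which is convex. So (\ref{lift}) applies to $f_j$.

Let $x\not\sim y$, and let $j$ be the first coordinate in which $v(x)$ and $v(y)$ differ. Let $S$ and $S^\circ$ be the preimages under $f_j$ of the closed and the open segment joining $f_j(x)$ to $f_j(y)$. Then $S^\circ\subseteq[x,y]\subseteq S$. The set $S$ is closed, and $S^\circ$ is dense in it by (\ref{lift}). So $J(x,y)=S$.

Applying this formula to the pairs $(x,z)$ and $(z,y)$ shows that every $z\in S^\circ$ is a compromise. This gives Axiom 1A. If $P$ is $\R^k_+$ or $\R^k$ and $x\succ y$, then (\ref{lift}) gives $w$ with $f_{j-1}(w)=f_{j-1}(x)$ and $v_j(w)>v_j(x)$. This gives Axiom \ref{asat}.

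Given $x^m\to x$, use (\ref{lift}) to choose $y^m\to y$ with $f_{j-1}(y^m)=f_{j-1}(x^m)$. For large $m$, the vectors $v(x^m)$ and $v(y^m)$ first differ in coordinate $j$, with the same sign as for $x,y$. The formula for $J$ gives $\Ls[x^m,y^m]\subseteq S$. So Axiom \ref{atrack} holds.

For Axiom \ref{apers}, let $(x^m,y^m)\to(x,y)$ and $z\in[x,y]$. If $x\not\sim y$, choose $a^m\to f_j(z)$ in the open segment joining $f_j(x^m)$ to $f_j(y^m)$. Such a point is lexicographically strictly between the ends of the segment. So the points $z^m\to z$ given by (\ref{lift}) lie in $[x^m,y^m]$. If $x\sim y$, then $v(z)=v(x)$, and (\ref{lift}) gives $z^m\to z$ with $v(z^m)=v(x^m)$.\qed

\pfof{Lemma \ref{lmove}} Take $y\in C$ with $u_C(y)\neq u_C(x)$. If $u_C(y)<u_C(x)$, Axiom \ref{asat} gives $w$ such that $x$ is a compromise between $w$ and $y$. By Lemma \ref{lslab}(ii), $C(w,y)=C(x,y)=C$ and $u_C(w)>u_C(x)$. So in every case $u_C$ takes a larger value somewhere on $C$. Now apply Axiom 1A and Lemma \ref{lslab}(ii) to the pair formed by $x$ and a point of $C$ with a larger value, or with a smaller value if there is one.\qed

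\medskip
The proof of Lemma \ref{llayer} uses the fact that cells cannot shrink suddenly.

\begin{lemA}
Suppose Axioms \ref{acomp}--\ref{apers} hold. If $x\succ y$ and $(x^m,y^m)\to(x,y)$, then $C(x,y)\subseteq\Li C(x^m,y^m)$.
\end{lemA}

\pf Let $C=C(x,y)$, $C^m=C(x^m,y^m)$ and $z\in C$. Either $u_C(z)>u_C(y)$ or $u_C(z)<u_C(x)$. By symmetry assume the former. If $z\sim x$, Axiom \ref{apers} gives $z\in\Li[x^m,x^m]\subseteq\Li C^m$.

Otherwise let $z^m$ track $z$ along $x^m$. On $J(x,z)$ we have $u_C\geq\min\{u_C(x),u_C(z)\}>u_C(y)$, so $y\notin J(x,z)$. By (\ref{avoid}), $y^m\notin J(x^m,z^m)$ for large $m$. The cell $C^m$ thus contains $x^m$ and is not contained in $J(x^m,z^m)$. By Lemma \ref{lslab}(iii), it contains $z^m$.\qed

\pfof{Lemma \ref{llayer}} Let $C=C(x,y)$. By symmetry it suffices to treat $A^m$. The hypotheses are inherited by subsequences, so it is enough to prove $C\subseteq\Li A^m$ along some subsequence.

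Let $z$ be a compromise between $x$ and $y$. Choose a compact neighborhood $K$ of $z$ on which $u_C(y)<u_C<u_C(x)$. By Axiom \ref{apers}, the compact set $K\cap J(x^m,y^m)$ is nonempty for large $m$. Let $w^m$ be a worst element of it (Corollary \ref{cbest}), and pass to a subsequence along which $w^m\to w$. By hypothesis $w\in K\cap C$. So $w$ is a compromise between $x$ and $y$, and $C(x,w)=C$.

We claim that $w^m\in A^m$ for large $m$. If not, pass to a subsequence along which $w^m\notin A^m$. By Lemma \ref{lslab}(i), $w^m\succ x^m$. Let $b^m$ track $y$ along $w^m$. Since $x\notin J(w,y)$, (\ref{avoid}) gives $w^m\succ b^m\succ x^m$ for large $m$. By Axiom \ref{apers} there are $z^m\in[x^m,b^m]$ with $z^m\to z$. For large $m$ we have $z^m\in K$ and $w^m\succ z^m$. Moreover $z^m\in[x^m,w^m]\subseteq J(x^m,y^m)$ by Lemma \ref{lslab}(i). This contradicts the choice of $w^m$ and proves the claim.

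As $A^m$ is a cell, $C(x^m,w^m)\subseteq A^m$ for large $m$. Lemma A1 gives $C=C(x,w)\subseteq\Li A^m$.\qed

\pfof{Lemma \ref{lescape}} Let $C=C(x,y)$ and $C^m=C(x^m,y^m)$, and suppose $\Ls C^m\subseteq C$. Let $K$ be a compact neighborhood of $y$. If $x\succ y$, choose it so that $u_C<u_C(x)$ on $K$. For large $m$ let $w^m$ be a best element of $K\cap C^m$, so that $w^m\succsim y^m\succ x^m$. Pass to a subsequence along which $w^m\to w\in K\cap C$. Let $B^m$ be the layer of $C(x^m,w^m)$ that contains $w^m$.

We claim that $y\in\Li B^m$. If $x\sim y$, then $w\sim y$, and Axiom \ref{apers} gives $y\in\Li[w^m,w^m]\subseteq\Li B^m$. If $x\succ y$, then $x\succ w$ and $C(x,w)=C$. In that case $(x^m,w^m)$ is a reversal of $(x,w)$ with $\Ls[x^m,w^m]\subseteq\Ls C^m\subseteq C$, and Lemma \ref{llayer} gives the claim.

So for large $m$ the layer $B^m$ contains an interior point of $K$. By Lemma \ref{lmove}, $K$ contains a point in a higher layer of $C(x^m,w^m)\subseteq C^m$. This point is strictly preferred to $w^m$, a contradiction.\qed

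\pfof{Theorem \ref{tattr}} A preference that is lexicographic in the attributes is strongly monotone and unit-free, and it satisfies the axioms by Proposition \ref{pnec}. We prove the converse by induction on $n$. For $n=1$ it follows from strong monotonicity.

Let $n\geq2$, $G=(0,\infty)^n$ and $\one=(1,\ldots,1)$. Let $e_i$ be the $i$-th unit vector, and write $g^{-1}$ for the coordinatewise inverse of $g\in G$. Multiplication by $g$ is a homeomorphism that preserves $\succsim$, so it preserves every $E_\beta$. If $gx\not\sim x$, then $x$ is strictly between $g^{-1}x$ and $gx$, and the pairs $(g^{-1}x,x)$ and $(x,gx)$ have the same level. By Lemma \ref{lslab}(i),
\begin{equation}\label{orbit}
gx\not\sim x\ \Longrightarrow\ g^{-1}x\notin J(x,gx).
\end{equation}

The first criterion $u=u_0$ is nonconstant and nondecreasing. It represents the closure of $\succsim$, which is unit-free. Fix an attribute $i$. If $u$ takes equal values at two points of $G$ that differ only in attribute $i$, then rescaling that attribute by some factor $t>1$, and hence by any integer power of $t$, leaves $u$ unchanged on $G$. By monotonicity and continuity, $u$ then does not depend on $x_i$ at all. Otherwise $u$ is strictly increasing in $x_i$ on $G$, and we call $i$ \emph{active}. At least one attribute is active.

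\smallskip
\emph{Only one attribute is active.} Suppose $i\neq j$ are both active. By the intermediate value theorem there is $g\in G$ with $g_i>1>g_j$, all other coordinates equal to $1$, and $u(g)=u(\one)$. Then also $u(g^{-1})=u(\one)$. Replacing $(i,j,g)$ by $(j,i,g^{-1})$ if necessary, we may assume $g\succsim\one$.

Let $x=\one-e_i$ and $x^m=x+e_i/m\in G$. By strong monotonicity, $x\succ gx$. Let $y^m$ track $gx$ along $x^m$. We have $x^m\succsim g^{-1}x^m$, and $g^{-1}x\notin J(x,gx)$ by (\ref{orbit}). So (\ref{avoid}) gives $x^m\succ y^m\succ g^{-1}x^m$ for large $m$. Dividing by $x^m$ and writing $h^m=y^m/x^m$, we get
\[
\one\succ h^m\succ g^{-1},\qquad\text{and hence}\qquad u(h^m)=u(\one)=u(g).
\]
Every coordinate of $h^m$ other than the $i$-th converges to that of $g$. The $i$-th does too, because $u(h^m)=u(g)$ and $u$ is continuous, nondecreasing and strictly increasing in $x_i$ on $G$. So $g\in J(\one,g^{-1})$. This contradicts (\ref{orbit}) applied to the point $\one$ and the multiplier $g^{-1}$.

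\smallskip
\emph{The remaining attributes.} Say attribute $1$ is active. Then $u$ is a strictly increasing function of $x_1$ alone. So $x_1>y_1$ implies $x\succ y$, and each slice $X_t=\{x\mid x_1=t\}$ is a cell. On $X_t$, viewed as $\R^{n-1}_+$, the preference is strongly monotone, is unit-free and satisfies Axiom \ref{acomp}.

It also satisfies Axiom \ref{atrack}. For $x\not\sim y$ in $X_t$, strong monotonicity gives a nonempty relatively open subset of $X_t$ whose points are strictly preferred to both. So $X_t\not\subseteq J(x,y)$. If $y^m$ tracks $y$ along a sequence $x^m\to x$ in $X_t$, Lemma \ref{lslab}(iii) therefore forces $y^m\in X_t$ for large $m$.

By induction, the preference on each slice is lexicographic in attributes $2,\ldots,n$. Since $\succsim$ is unit-free, the order of priority is the same for all $t>0$. Suppose $i$ precedes $j$ on $X_0$ but follows it on the other slices. Let $y^m$ track $e_j$ along $x^m=e_1/m\to0$. For large $m$ we have $y^m\succ x^m$, so $y^m_1\geq1/m$, and also $y^m_j>0$. Hence
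\[
y^m\succsim x^m+y^m_je_j\succ x^m+e_i\succ x^m.
\]
By tracking, $e_i\in J(0,e_j)$. But every alternative in $[0,e_j]$ has $i$-th coordinate zero, a contradiction. So all slices have the same order of priority, and $\succsim$ is lexicographic in the attributes.\qed

\section*{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Beardon AF, Candeal JC, Herden G, Indur\'ain E, Mehta GB (2002) Lexicographic decomposition of chains and the concept of a planar chain. {\it Journal of Mathematical Economics} 37(2):95-104.

Blume L, Brandenburger A, Dekel E (1991) Lexicographic probabilities and choice under uncertainty. {\it Econometrica} 59(1):61-79.

Chipman JS (1960) The foundations of utility. {\it Econometrica} 28(2):193-224.

Debreu G (1954) Representation of a preference ordering by a numerical function. Thrall R, Coombs C, Davis R eds. {\it Decision Processes} (Wiley, New York), 159-165.

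Debreu G (1964) Continuity properties of Paretian utility. {\it International Economic Review} 5(3):285-293.

Eilenberg S (1941) Ordered topological spaces. {\it American Journal of Mathematics} 63(1):39-45.

Fishburn PC (1974) Lexicographic orders, utilities and decision rules: A survey. {\it Management Science} 20(11):1442-1471.

Fishburn PC (1975) Axioms for lexicographic preferences. {\it Review of Economic Studies} 42(3):415-419.

Goswami MP, Mitra M, Sen D (2021) A characterization of lexicographic preferences. arXiv:2108.03280.

Harrington L, Marker D, Shelah S (1988) Borel orderings. {\it Transactions of the American Mathematical Society} 310(1):293-302.

Hausner M (1954) Multidimensional utilities. Thrall R, Coombs C, Davis R eds. {\it Decision Processes} (Wiley, New York), 167-180.

Hoffman AJ (1952) On approximate solutions of systems of linear inequalities. {\it Journal of Research of the National Bureau of Standards} 49(4):263-265.

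Kechris AS, Louveau A (1990) A classification of Baire class 1 functions. {\it Transactions of the American Mathematical Society} 318(1):209-236.

Knoblauch V (2003) Continuous lexicographic preferences. Working Paper 2003-31, Department of Economics, University of Connecticut.

Levin VL (1983) A continuous utility theorem for closed preorders on a $\sigma$-compact metrizable space. {\it Soviet Mathematics Doklady} 28:715-718.

Mandler M (2021) The lexicographic method in preference theory. {\it Economic Theory} 71(2):553-577.

Minguzzi E (2011) Topological conditions for the representation of preorders by continuous utilities. arXiv:1108.5123.

Mitra M, Sen D (2014) An alternative proof of Fishburn's axiomatization of lexicographic preferences. {\it Economics Letters} 124(2):168-170.

Onshuus A, Steinhorn C (2009) On linearly ordered structures of finite rank. {\it Journal of Mathematical Logic} 9(2):201-239.

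Petri H, Voorneveld M (2016) Characterizing lexicographic preferences. {\it Journal of Mathematical Economics} 63:54-61.

Ramakrishnan J (2013) Definable linear orders definably embed into lexicographic orders in o-minimal structures. {\it Proceedings of the American Mathematical Society} 141(5):1809-1819.

Tsui K, Weymark JA (1997) Social welfare orderings for ratio-scale measurable utilities. {\it Economic Theory} 10(2):241-256.

\end{document}
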